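\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pv}{\partial_v}
\newcommand{\pw}{\partial_w}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{realiz}{Realization Theorem}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title[Commuting vector fields in dimension $2$]{Commuting vector fields in dimension $2$: normal forms, univalence and projective models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give normal forms with finitely many parameters for singular commuting pairs of vector fields on $(\C^2,0)$, assuming that only one of them is semicomplete, and we determine which pairs come from $\C^2$-actions. On a normal surface, every germ of such an action with an open orbit has a projective rational model at a fixed point.
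\end{abstract}

\maketitle

\section{Introduction}

A germ of holomorphic vector field can occur at a singular point of a complete flow only if its solutions are single-valued. Such germs are called {\it semicomplete} \cite{Re1}. In dimension~$2$, those with vanishing eigenvalues were listed by Ghys and Rebelo \cite{Re1,GhR,Re2}. For a Lie algebra of vector fields, the corresponding necessary condition is the {\it univalence} of Palais \cite{Pa}.

Ferreira, Rebelo and Reis \cite{FRR1} studied commuting, generically independent vector fields $X,Y$ on $(\C^2,0)$ that are both semicomplete and have only zero eigenvalues. They gave a list of seven types, three of which involve arbitrary holomorphic functions. They also raised the problems of realizing these germs by global actions and of extending the theory to singular surfaces. In \cite{FRR2} they realized one family on open surfaces.

Here we assume that only one of the vector fields is semicomplete, and we make no assumption on the eigenvalues. Each of the resulting normal forms has finitely many parameters. They include infinitely many germs of $\C^2$-actions that are missing from \cite{FRR1}. We then solve the realization problem for pairs, on smooth and on normal singular surfaces.

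Some terminology is needed. A {\it rank~$2$ system} at a point $o$ of a normal complex surface is a two-dimensional abelian Lie algebra $\g$ of germs of holomorphic vector fields that vanish at $o$ and span the tangent space at generic points. It is {\it degenerate} if all its elements have nilpotent linear part. A basis $X,Y$ of $\g$ is determined by the dual basis $\alpha,\beta$, which consists of closed meromorphic $1$-forms. The system is {\it univalent} if, in some neighborhood of $o$, every path along which $X,Y$ are independent and $\int\alpha=\int\beta=0$ is closed. Finally, a pair of monomials $(v,t)$ is {\it admissible} if it is of one of the following types:
\begin{itemize}
\item[I.] $v=y$ and $t=x$;
\item[II.] $v=x^ny^m$ and $t=x^{n'}y^{m'}$, where $m,n\ge1$, $0\le n'\le n$, $0\le m'\le m$ and $nm'-mn'=\pm1$;
\item[III.] $v=y$ and $t=y/x$.
\end{itemize}
In the next statement, $\ell$ and $p$ are positive integers, $\lambda,\mu\in\C$, and $P$ is a polynomial of degree less than $p$, possibly zero.

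\begin{main}
Let $\g$ be a rank~$2$ system on $(\C^2,0)$ containing a non-zero semicomplete vector field.

\smallskip\noindent{\rm(a)} In suitable coordinates, $\g$ has a basis $X,Y$ of one of the following forms. The first two are the degenerate ones.
\begin{itemize}
\item[(M1)] For an admissible pair $(v,t)$,
$$
\alpha=d\left(\frac{t+P(1/v)}{v^{\ell}}\right)+\mu\frac{dv}{v},\qquad
\beta=d\left(\frac1{v^p}\right)+\lambda\frac{dv}{v}.
$$
\item[(M2)] $X=(y-2x^2)\px-2xy\py$ and $Y=y(x\px+y\py)$.
\item[(M3)] $X=x\px$ and $Y=y\py$.
\item[(M4)] $X=nx\px+y\py$ and $Y=y^n\px$, with $n\ge1$.
\item[(M5)] For $v=x^ny^m$ and $w=x^ay^b$, where $m\ge1$, $n\ge0$, $a,b\in\Z$ and $am-bn=1$,
$$
\alpha=\frac{dw}{w}+d\big(P(1/v)\big)+\mu\frac{dv}{v},\qquad
\beta=d\left(\frac1{v^p}\right)+\lambda\frac{dv}{v}.
$$
\end{itemize}
Conversely, each of these defines a rank~$2$ system in which $X$ is semicomplete.

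\smallskip\noindent{\rm(b)} In {\rm(M1)}, $Y$ is semicomplete if and only if either $(p,\lambda,\mu)=(1,0,0)$, or the type is {\rm I} or {\rm II} and $P\neq0$. Two ordered pairs of the form {\rm(M1)} are conjugate if and only if their data agree up to exchanging $x,y$ and replacing $P(z)$ by $\zeta^\ell P(\zeta z)$ with $\zeta^p=1$.

\smallskip\noindent{\rm(c)} The univalent systems are exactly the following:
\begin{itemize}
\item {\rm(M1)} of type {\rm I} or {\rm II}, with $\lambda=\mu=0$ and $\gcd\big(\{p\}\cup\{\ell+j: z^j\text{ occurs in }P\}\big)=1$;
\item {\rm(M1)} of type {\rm III}, with $\lambda=\mu=0$ and $p=1$;
\item {\rm(M2)}, {\rm(M3)} and {\rm(M4)};
\item {\rm(M5)} with $p=1$, $\lambda=0$ and $\mu\in\Z$.
\end{itemize}
\end{main}

Our second theorem shows that (c) is the exact list of fixed points of $\C^2$-actions with an open orbit on smooth complex surfaces, compact or not.

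\begin{realiz}
For a rank~$2$ system $\g$ at a point $o$ of a normal complex surface $S$, the following are equivalent.
\begin{enumerate}
\item $\g$ is univalent.
\item $(S,o,\g)$ is the germ at a fixed point of a holomorphic $\C^2$-action on a normal complex surface.
\item $(S,o,\g)$ is the germ at a fixed point of an algebraic action of $(\C^*)^r\times\C^{2-r}$, for some $r\in\{0,1,2\}$, on a projective rational surface that is smooth away from this point.
\end{enumerate}
When they hold, $o$ is a smooth point or a rational singularity.
\end{realiz}

\begin{obs}\label{compare}
Under the hypotheses of \cite{FRR1}, namely for degenerate systems with a basis of semicomplete vector fields, the answer is as follows (see Remark~\ref{pencil}). One obtains (M2), the systems (M1) with $(p,\lambda,\mu)=(1,0,0)$, and the systems (M1) of type I or II with $P\ne0$ or $p\ge\ell$. This corrects two statements of \cite{FRR1}, which we quote from the arXiv version.

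First, the list given there is incomplete. Consider
$$
X=y\px,\qquad Y=y^2\big((2+xy)\px+y^2\py\big).
$$
Up to a constant factor in $Y$, this is (M1) of type I with $\ell=1$, $p=3$, $P(z)=z$ and $\lambda=\mu=0$. It is therefore the germ of a global action. The divisor of $X\wedge Y$ is a smooth curve with multiplicity~$5$. In the Main Theorem of \cite{FRR1} this happens only in items (i) and (iii) with $n=3$, and both contain $y^3\px$. But no non-zero combination of our $X$ and $Y$ vanishes to order~$3$. The same comparison applies to $P(z)=z^{p-2}$ for every $p\ge3$. The omission comes from a path-lifting argument, used in Lemma~2.4 and Section~4 of \cite{FRR1}, in which the lifted path may leave the neighborhood.

Second, Lemma~2.2 of \cite{FRR1} asserts that commuting semicomplete vector fields generate a univalent algebra. This fails even for germs. All linear combinations of
$$
y^4\px\qquad\text{and}\qquad y^2\big(4(1+x)\px+y\py\big)
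$$
are semicomplete (type I, $\ell=4$, $p=2$, $P=1$). Yet the primitives $(1+x)/y^4$ and $1/y^2$ do not separate $(x,y)$ from $(x,-y)$.
\end{obs}

The univalent family realized in \cite{FRR2} falls under (M3) and under (M1) of type II with $(p,\lambda,\mu)=(1,0,0)$. The introduction of that paper says that it cannot be globalized on a compact surface. As far as germs are concerned, the Realization Theorem shows that it can.

Our proof in the degenerate case starts from the Ghys--Rebelo list. From \cite{FRR1} we take the idea that a transverse symmetry forces the periods of a vector field to be independent of the leaf, and the description of a centralizer by first integrals. The non-degenerate case is standard normal form theory, based on the torus actions of \cite{Zu}; see \cite{CL} for a general study of centralizers. The Realization Theorem uses no classification. On singular surfaces, single complete vector fields were studied by Guillot \cite{Gu}. Projective surfaces with an algebraic $\C^2$-action, and their moduli, are studied in \cite{HT,Mo,Pe}. Our theorem says that these surfaces already exhibit every degenerate holomorphic germ of action with an open orbit.

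Section~\ref{local} collects the local tools and recalls the list of semicomplete germs. Section~\ref{global} proves the Realization Theorem. Section~\ref{central} reduces the Main Theorem to the case of certain vector fields with a monomial first integral, and Section~\ref{monomial} treats that case.

\section{Local preliminaries}\label{local}

Let $X,Y$ be a basis of a rank~$2$ system $\g$ at $o\in S$, and let $\m$ be the maximal ideal of $\OO_{S,o}$. We work on a small connected neighborhood $U$ of $o$ with $U\setminus\{o\}$ smooth. Let $D\subset U$ consist of $o$ and the points where $X,Y$ are dependent. We may assume that $D$ has finitely many irreducible components, all containing $o$. The flows of $\g$ preserve $X\wedge Y$, hence they preserve $D$. The set $U^*=U\setminus D$ is connected, and $\alpha,\beta$ are holomorphic on it. The closed $\g$-valued form $\omega=\alpha X+\beta Y$ does not depend on the basis. The basis dual to $(X,Y+cX)$ is $(\alpha-c\beta,\beta)$. On $(\C^2,0)$, writing $X\wedge Y=\Delta\,\px\wedge\py$, we have
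\begin{equation}\label{delta}
i_X(dx\wedge dy)=\Delta\beta,\qquad i_Y(dx\wedge dy)=-\Delta\alpha.
\end{equation}

The {\it leaves} of a vector field are its non-constant orbits. Each leaf carries a time form, which takes the value $1$ on the field. For a leaf of $X$ in $U^*$ this is the restriction of $\alpha$. The {\it time} of a path in a leaf is the integral of the time form. A vector field is semicomplete on $U$ if and only if every path of time zero is closed; see \cite{Re1} and \cite[Section~2]{GuR}. A non-closed path of time zero persists in nearby leaves, so it is enough to test this condition outside an invariant curve. In particular, all elements of a univalent system are semicomplete.

Since $o$ is fixed, the flow of any $Z\in\g$ is defined for real times in $[0,1]$, with values in $U$, on some neighborhood of $o$. We obtain a homomorphism $\exp:\g\to{\rm Aut}(S,o)$. Let $\Gamma$ be its kernel.

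\begin{lema}\label{kernel}
The group $\Gamma$ is generated by $r\le2$ elements that are linearly independent over $\C$. The ideal $\m$ has generators $h_1,\dots,h_N$ that are common eigenfunctions of the elements of $\Gamma$, with eigenvalues in $2\pi i\Z$. No non-zero element of $\Gamma$ has nilpotent linear part.
\end{lema}

\begin{proof}
Choose in $\Gamma$ a basis of its complex span. The real flows of these fields define an action of a compact torus on the germ. By averaging, an eigenbasis of $\m/\m^2$ lifts to eigenfunctions $h_j$, and these generate $\m$. For $Z$ in the span, write $Z(h_j)=\lambda_j(Z)h_j$. The $\C$-linear map $(\lambda_1,\dots,\lambda_N)$ is injective and sends $\Gamma$ into $(2\pi i\Z)^N$. Vectors of this lattice that are independent over $\Z$ are independent over $\C$. All the assertions follow.
\end{proof}

\begin{lema}\label{embedding}
If $\g$ is univalent on $U$, then the group of periods of $\omega$ on $U^*$ is $\Gamma$, and $F=\int\omega$ is an open embedding of $U^*$ in $\g/\Gamma$.
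\end{lema}

\begin{proof}
Let $Z\in\g$ and let $q\in U^*$ be close to $o$. The real trajectory from $q$ to $\exp(Z)q$ lies in $U^*$, and the integral of $\omega$ along it is $Z$. So every element of $\Gamma$ is a period. If $Z$ is a period, precede this trajectory by a loop at $q$ of period $-Z$. Univalence gives $\exp(Z)q=q$, so $Z\in\Gamma$. Finally, $F$ is a local biholomorphism, and two points with the same image can be joined by a path with $\int\omega=0$.
\end{proof}

If only $X$ is semicomplete, the following version remains.

\begin{lema}\label{periods}
Suppose that $\g$ is degenerate and that $X$ is semicomplete on $U$. Let $c_s$, $0<s\le s_0$, be a continuous family of loops in $U^*$, each lying in a leaf of $X$, that shrinks to $o$ as $s\to0$. Then every $c_s$ has time zero.
\end{lema}

\begin{proof}
As $\alpha$ is closed, $\tau=\int_{c_s}\alpha$ does not depend on $s$. Let $U'$ be a connected neighborhood of $o$ on which the real flow of $\tau X$ is defined up to time $1$ within $U$. Fix $s$ with $c_s\subset U'$. Moving $c_s$ by small flows of $\g$, we obtain loops of time $\tau$ through all points $q$ of a non-empty open subset of $U'$. Run through such a loop backwards, then follow the trajectory from $q$ to $\exp(\tau X)q$. This path has time zero, so $\exp(\tau X)q=q$. Hence $\tau X\in\Gamma$, and $\tau=0$ by Lemma~\ref{kernel}.
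\end{proof}

We use the classification of \cite{Re1,GhR,Re2}, as summarized in \cite[Table~1]{FRR1}, in the following form. {\it A non-zero semicomplete germ on $(\C^2,0)$ that vanishes at the origin and has nilpotent linear part is conjugate to $fZ$, where $f$ is a unit and $Z$ appears in Table~\ref{tab}.} We have regrouped the entries and corrected misprints in items 1 and 9 of that summary.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}\toprule
& $Z$ & conditions\\ \midrule
1 & $y^b\px$ \ or \ $y^bx\px$ & $b\ge1$\\
  & $y^b(x^2+g_1(y)x+g_2(y))\px$ & $g_1(0)=g_2(0)=0$\\ \midrule
2 & $x^2\px-y(nx-(n+1)y)\py$ & $n\ge0$\\
3 & $(y-2x^2)\px-2xy\py$ & \\ \midrule
4 & $H^b\,[x(x-2y)\px+y(y-2x)\py]$ & $H=xy(x-y)$\\
  & $H^b\,[x(x-3y)\px+y(y-3x)\py]$ & $H=xy(x-y)^2$\\
  & $H^b\,[x(2x-5y)\px+y(y-4x)\py]$ & $H=xy^2(x-y)^3$\\
  & $H^b\,[2y\px-3x^2\py]$ & $H=x^3+y^2$\\
  & $H^b\,[(2y-x^2)\px+2xy\py]$ & $H=y(y-x^2)$\\
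  & $H^b\,[(3y-x^2)\px+4xy\py]$ & $H=y(y-x^2)^2$\\ \midrule
5 & $(x^ny^m)^k(mx\px-ny\py+\text{higher order terms})$ & $k,m,n\ge1$, $\gcd(m,n)=1$\\
6 & $y(nx\px+y\py)$ & $n\ge1$\\
7 & $x^ay^b(mx\px-ny\py)$ & $m,n\ge1$, $am-bn=\pm1$\\
8 & $(xy)^b(x-y)(x\px-y\py)$ & \\ \bottomrule
\end{tabular}
\medskip
\caption{Semicomplete germs with zero eigenvalues, up to a unit ($a,b\ge0$).}\label{tab}
\end{table}

In row 4, $Z$ and its first integral $H$ are quasi-homogeneous for positive weights. The curve $\{H=1\}$ is a punctured elliptic curve, on which $Z$ is a non-zero translation field \cite{GhR}.

Two kinds of changes of coordinates will be used repeatedly. A {\it monomial chart} is a pair $(v,w)$ of Laurent monomials in $x,y$ whose exponent matrix lies in ${\rm GL}_2(\Z)$. We write $\pv,\pw$ for its coordinate vector fields. The fields $v\pv$ and $w\pw$ are linear and diagonal, with integer eigenvalues. Inverting the exponent matrix gives:
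\begin{itemize}
\item[(C1)] For any units $u_1,u_2$, we can multiply $x,y$ by units so that $v,w$ become $u_1v,u_2w$.
\end{itemize}
Next let $v\in\m$ be non-zero, let $u$ be a unit, and let $k\ge1$ and $\mu\in\C$. The implicit function theorem gives a unit $e$ with $e^{-k}+\mu v^k\log e=u$. It is unique once $e(0)$ and the branch of the logarithm are fixed. Hence:
\begin{itemize}
\item[(C2)] For $\tilde v=ev$ we have $d(uv^{-k})+\mu\,dv/v=d(\tilde v^{-k})+\mu\,d\tilde v/\tilde v$. If $u$ is a function of $v$, so is $e$.
\end{itemize}

\section{A global construction}\label{global}

In this section $\g$ is a univalent rank~$2$ system on a normal surface. By Lemmas~\ref{kernel} and~\ref{embedding}, $F$ embeds $U^*$ in $G=\g/\Gamma\simeq(\C^*)^r\times\C^{2-r}$. The first goal is the following statement.

\begin{prop}\label{meromorphic}
The isomorphism $G\simeq(\C^*)^r\times\C^{2-r}$ can be chosen so that both components of $F$ are meromorphic at $o$.
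\end{prop}

Since $U$ is normal, Levi's extension theorem allows us to check meromorphy at smooth points of the curves in $D$. In particular, a single-valued primitive of $\alpha$ or $\beta$ is meromorphic.

The choice of isomorphism matters only when $r=1$. In that case take $X$ with $\Gamma=2\pi i\Z X$, and write $F=(\chi,z)$, where $d\chi/\chi=\alpha$ and $dz=\beta$. The function $z$ is meromorphic. The circle action $\exp(i\theta X)$ fixes $z$ and multiplies $\chi$ by $e^{i\theta}$.

\begin{lema}\label{invariants}
Suppose that $r=1$ and that $X$ has a non-constant holomorphic first integral at $o$. Then $\sigma=1/z$ belongs to $\m$, and every meromorphic first integral of $X$ at $o$ is a meromorphic function of $\sigma$.
\end{lema}

\begin{proof}
Take a resolution on which $z$ is a morphism to $\PP^1$. Suppose that $z$ is non-constant on an exceptional curve over $o$. A first integral in $\m$ vanishes on this curve, and near its generic points it is a function of $z$. So it vanishes identically, contrary to the hypothesis. Thus $z$ is constant on the fiber over $o$, and by normality $z$ or $1/z$ is holomorphic at $o$. Since $Y(z)=1$ and $Y$ vanishes at $o$, the function $z$ is not holomorphic. Therefore $\sigma\in\m$.

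Let $g$ be a meromorphic first integral. Choose a germ of curve $\gamma:(\C,0)\to(S,o)$ that is not contained in $D$ or in the poles of $g$. Parametrize it so that $\sigma(\gamma(\tau))=\tau^k$, and put $\zeta=e^{2\pi i/k}$. On each small circle $|\tau|=\varepsilon$, the function
$$
\log|\chi(\gamma(\zeta\tau))|-\log|\chi(\gamma(\tau))|
$$
has mean zero, so it vanishes somewhere. At such a value of $\tau$, the points $\gamma(\zeta\tau)$ and $\gamma(\tau)$ have the same $z$ and the same $|\chi|$. As $F$ is injective, they lie on one orbit of the circle action, and $g$ takes the same value at both. This holds for uncountably many $\tau$, hence for all $\tau$. So $g(\gamma(\tau))=A(\tau^k)$ with $A$ meromorphic. The first integral $g-A(\sigma)$ vanishes along $\gamma$, which is transverse to $X$ for $\tau\ne0$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{meromorphic}]
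If $r=0$, both components are single-valued primitives.

If $r=2$, each function $h_j$ of Lemma~\ref{kernel} is a constant multiple of $e^{\lambda_j}\circ F$. The characters $e^{\lambda_j}$ generate a subgroup of finite index in the character group of $G$. So each component of $F$ has a power that is meromorphic, and is meromorphic itself.

Let $r=1$. Take a non-zero $h\in\m$ with $X(h)=kh$ and $k\in\Z\setminus\{0\}$. Then $g=Y(h)/h$ is a first integral of $X$, and
\begin{equation}\label{chi}
k\,\frac{d\chi}{\chi}=\frac{dh}{h}-g\,dz .
\end{equation}
Replacing $Y$ by $Y-cX$ keeps $z$ and replaces $g$ by $g-ck$.

Suppose that $X$ has no non-constant holomorphic first integral. Then the eigenvalues of $X$ on the $h_j$ are non-zero and of one sign, since otherwise a monomial in the $h_j$ would be such an integral. The $k$-eigenspace of $X$ is thus spanned by finitely many monomials. We may choose $h$ in it to be an eigenvector of $Y$. Then $g$ is constant, and we can arrange $g=0$. By \eqref{chi}, $\chi$ is meromorphic.

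Otherwise $g=A(\sigma)$ by Lemma~\ref{invariants}. The curve $\{\sigma=0\}$ is invariant under $Y$, because $Y(\sigma)=-\sigma^2$. Hence $Y(h)/h$ has no pole along it, and $A$ is holomorphic. We can arrange $A(0)=0$. Now \eqref{chi} shows that $\chi^k$ is the product of $h\sigma^{A'(0)}$ and a unit. So the single-valued function $\chi$ has moderate growth along $D$, and it is meromorphic.
\end{proof}

\begin{proof}[Proof of the Realization Theorem]
Clearly (3) implies (2). Assume (2), and let $c$ be a path in $U^*$. The path $s\mapsto\exp(-\int_0^sc^*\omega)\,c(s)$ has zero derivative. So $c$ is closed whenever $\int_c\omega=0$, which is (1).

Assume (1). Compactify $G$ equivariantly as $V=\PP^1\times\PP^1$. By Proposition~\ref{meromorphic}, $F$ is a meromorphic map $U\dashrightarrow V$. It sends $\g$ to the vector fields of the action of $G$.

{\it Step 1: removing contracted curves.} Suppose that $F$ contracts a curve $C\subset D$ to a point $q$. Since $\g$ is tangent to $C$, the point $q$ is fixed by $G$. Replace $V$ by its blow-up at $q$, to which the action lifts. The Jacobian of the blow-down vanishes on the exceptional curve. Hence the order of the Jacobian of $F$ along $C$ strictly decreases, and its orders along the other curves of $D$ do not increase. These orders are non-negative integers. After finitely many steps, we obtain a smooth projective rational $G$-surface $V$ such that $F:U\dashrightarrow V$ contracts no curve. Shrink $U$ so that $F$ is holomorphic on $U\setminus\{o\}$.

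{\it Step 2: gluing.} Let $M$ be the normalization of the graph of $F$, with projections $\pi:M\to U$ and $\Phi:M\to V$. The map $\pi$ is proper and is an isomorphism over $U\setminus\{o\}$. The fiber $E=\pi^{-1}(o)$ is a point or a compact connected curve with negative definite intersection form. The map $\Phi$ is finite on $E$, and by Step 1 it contracts no other curve. Its fibers are therefore discrete, and so it is open. It is also injective on the dense open set $U^*$. Consequently it is injective, and it is an isomorphism onto an open subset of $V$.

Glue $V\setminus E$ to $U$ along $M\setminus E\simeq U\setminus\{o\}$. This gives a compact normal surface $\bar S$ containing $U$, and $\pi$ extends to the contraction $V\to\bar S$ of $E$. If $E$ is a point, then $\bar S=V$ and we are done. Otherwise $G$ preserves $E$, since its components have negative self-intersection.

{\it Step 3: rationality and projectivity.} The pull-back of $\{\infty\}\times\PP^1$ to $V$ has self-intersection zero, so it is not supported in $E$. Thus $X\wedge Y$ vanishes somewhere on $\bar S\setminus\{o\}$. If $\Omega$ is a holomorphic $2$-form on $\bar S\setminus\{o\}$, the function $\Omega(X,Y)$ extends to $\bar S$. It is constant and has a zero, so $\Omega=0$. Serre duality on the normal surface $\bar S$ gives $H^2(\bar S,\OO)=0$. We finish with a classical argument. The Leray sequence contains
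$$
0=H^1(V,\OO)\longrightarrow H^0(\bar S,R^1\pi_*\OO_V)\longrightarrow H^2(\bar S,\OO)=0,
$$
so $R^1\pi_*\OO_V=0$. Hence $o$ is smooth or rational. By Artin's results (\cite[Theorem~2.3]{Ar1} and \cite[Proposition~1]{Ar2}), contracting a curve on a smooth projective surface to such a point yields a projective surface. Finally, the morphism $G\times V\to\bar S$ is constant on the fibers of the proper birational morphism $G\times V\to G\times\bar S$. As the target is normal, the action descends to an algebraic action on $\bar S$.
\end{proof}

\begin{obs}
The implication from (1) to (3) fails in dimension~$3$. The translations of $\C^3\subset\PP^3$ fix the plane at infinity pointwise. So their vector fields lift to the local blow-up of a smooth germ of transcendental curve in this plane. At a point where the two boundary divisors meet, we obtain a univalent germ with zero eigenvalues. Its map $F$ sends the exceptional divisor onto the transcendental curve, which cannot happen for an algebraic action.
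\end{obs}

\section{Invertible factors and the centralizer problem}\label{central}

We return to $(\C^2,0)$ and go through Table~\ref{tab}. For a monomial chart $(v,w)$, put $L=w\pw$. The loops
$$
c_q(\theta)=\exp(i\theta L)q,\qquad 0\le\theta\le2\pi,
$$
where $q$ is off the axes, lie in leaves of $\pw$.

\begin{lema}\label{unit}
Let $(v,w)$ be a monomial chart with $\pw$ holomorphic, and let $f$ be a unit. If the loops $c_q$ have time zero for $f\pw$, for all small $q$ outside a curve, then $f\pw$ is conjugate to $\pw$. This hypothesis holds if $f\pw$ is semicomplete and belongs to a degenerate rank~$2$ system.
\end{lema}

\begin{proof}
Expand $w/f$ in monomials. Each is an eigenfunction of $L$ with an integer eigenvalue. The time of $c_q$ is $\int_{c_q}dw/f$, which is $2\pi i$ times the sum at $q$ of the terms with eigenvalue zero. By hypothesis there are no such terms. Divide each term by its eigenvalue. We obtain a convergent series $T=uw$, with $u$ a unit and $L(T)=w/f$. Thus $f\pw(T)=1$ and $f\pw(v)=0$, and (C1) gives the conjugacy.

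For the last assertion, take $U$ to be a ball. The curve $D\cup\{xy=0\}$ is invariant under $L$. Move $q$ to the origin in its complement and apply Lemma~\ref{periods}.
\end{proof}

\begin{prop}\label{excluded}
Let $X=fZ$ be a semicomplete element of a degenerate rank~$2$ system. Then $Z$ is not in row $4$, $5$ or $8$. If it is in row $1$, we may assume that $Z=y^b\px$ or $Z=y^bx^2\px$.
\end{prop}

\begin{proof}
In rows 1, 4 and 8, $X$ has a holomorphic first integral, namely $y$, $H$ and $xy$. Each component of $D$ lies in the zero level of this integral or in the zero set of $X$. So leaves in non-zero levels lie in $U^*$.

In row 8, the restriction of $X$ to $\{xy=s^2\}$ has a simple zero at $(s,s)$. Small loops around it have non-zero time, contradicting Lemma~\ref{periods}. The same argument on the lines $\{y=s\}$ excludes $y^bx\px$. It also shows that $x^2+g_1x+g_2$ has zero discriminant, and then we take $x+g_1/2$ as a coordinate.

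In row 4, choose a loop in $\{H=1\}$ whose time $\tau$ for $Z$ is not zero. Let $c_s$ be its image under the weighted homothety of ratio $s$. If $Z$ has weighted degree $\delta$, the time of $c_s$ for $X$ is $s^{-\delta}(\tau/f(0)+o(1))$. This again contradicts Lemma~\ref{periods}.

Row 5 is excluded by a formal computation. Put $v=x^ny^m$, $L=mx\px-ny\py$ and $R=\frac1n x\px$, so that $R(v)=v$. In formal Poincar\'e--Dulac coordinates,
$$
X=gW,\qquad W=L+\varphi(v)R,\qquad \varphi(0)=0,\qquad g=f(0)v^k+\text{higher order terms}.
$$
The flow of $Y$ preserves the foliation of $X$, hence its two separatrices, which are the axes. So $Y=hW+eR$ for formal series $h,e$. We have $h(0)=e(0)=0$ by nilpotency, and $e\ne0$. The relation $[X,Y]=0$ reads
\begin{equation}\label{bracket}
L(e)=eR(\varphi)-\varphi R(e),\qquad W(h/g)+eR(1/g)=0.
\end{equation}
Here $1/g$ is expanded as a series of homogeneous Laurent polynomials of increasing degree, which is possible because $g$ starts with a monomial. For such a series $\psi$, let $[\psi]$ be the sum of the terms that are multiples of powers of $v$ by constants. This projection commutes with $R$ and with multiplication by series in $v$, and $[L\psi]=0$.

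The series $e-[e]$ satisfies the first equation of \eqref{bracket}. The right side raises degrees, so the lowest homogeneous part of $e-[e]$ is killed by $L$. It follows that $e=[e]$. The same equation now gives $\varphi=\kappa e$ with $\kappa\in\C$. The second equation becomes
$$
L(h/g)+e\,R\big((1+\kappa h)/g\big)=0.
$$
Projecting, we get $R[(1+\kappa h)/g]=0$. This is impossible, because $[(1+\kappa h)/g]$ starts with $v^{-k}/f(0)$.
\end{proof}

In rows 2, 3 and 6 the unit $f$ is removed in \cite[Proposition~4.1]{FRR1}. The second vector field allows a short direct argument, which we give.

\begin{prop}\label{dicritical}
If a degenerate rank~$2$ system contains a semicomplete element $X=fZ$ with $Z$ in row $2$, $3$ or $6$, then it has a basis of the form {\rm(M1)} or {\rm(M2)}.
\end{prop}

\begin{proof}
{\it Row 6.} Lemma~\ref{unit}, with $v=x/y^n$ and $w=1/y$, lets us assume $f=1$. Give $x,y$ the weights $n,1$. The functions $Y(v)$ and $Y(w)$ are first integrals of $X$, so they have weight $0$. Thus $Y(y)$ has weight $2$, and $Y(x)-nxY(y)/y$ has weight $n$. Since $xY(y)/y$ has weight $n+1$ and $Y(x)$ is holomorphic, both $xY(y)/y$ and this difference are holomorphic. Therefore
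$$
Y=(c_1y+c_2x)(nx\px+y\py)+(c_3y^n+c_4x)\px ,
$$
where $c_2=0$ unless $n=1$. Nilpotency gives $c_4=0$, and independence gives $c_3\ne0$. If $c_2=0$, the dual of $\g$ is spanned by $d(x/y^n)$ and $d(1/y)$. This is (M1) of type I. If $c_2\ne0$, rescaling $x$ gives (M2).

{\it Rows 2 and 3: the form $\beta$.} Put
$$
(T_0,H)=\left(-\frac1x,\ \frac1{x^ny}-\frac1{x^{n+1}}\right)\ \text{in row 2},\qquad
(T_0,H)=\left(\frac xy,\ \frac1y-\frac{x^2}{y^2}\right)\ \text{in row 3}.
$$
These are birational coordinates with $Z(T_0)=1$ and $Z(H)=0$. Give $x,y$ the weights $1,1$ in row 2 and $1,2$ in row 3. Each quasi-homogeneous component of the first integral $Y(H)$ is a Laurent polynomial killed by $Z$. It is then a rational function of $H$, and so of the form $cH^j$. If $c\neq0$, then $j\ge0$, since there is no pole along $\{H=0\}$. Also $j\le1$, since $Y$ does not lower weights in row 2 and lowers them by at most $1$ in row 3. Hence $Y(H)=c_0+c_1H$.

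Suppose that $c_1\neq0$. Let $g_0$ be the homogeneous part of lowest ordinary degree of $c_0+c_1H$, and let $Y_1$ be the linear part of $Y$. Then $Y_1(g_0)=c_1g_0$, so $g_0\circ\exp(sY_1)=e^{c_1s}g_0$. The left side is rational in $s$ because $Y_1$ is nilpotent, a contradiction. So we may assume $Y(H)=1$, that is, $\beta=dH$. By \eqref{delta}, $\Delta=-fx^{n+2}y^2$ in row 2 and $\Delta=-fy^3$ in row 3. Moreover $\Delta\alpha$ is holomorphic.

{\it Row 2: the form $\alpha$.} Termwise integration gives $\alpha=dT+\rho_1\,dx/x+\rho_2\,dy/y$. Here $T$ is meromorphic, with poles on the axes and at most a simple pole along $\{y=0\}$. On the curve $\{H=c\}$ we have $y=x/(1+cx^{n+1})$. Apply Lemma~\ref{periods} to the loops $|x|=s$ on this curve, first with $c=0$ and then with $c=2s^{-n-1}$. We get $\rho_1+\rho_2=0$ and $\rho_1-n\rho_2=0$. Thus $\alpha=dT$ and $Z(T)=1/f$.

The coefficient $\psi(x)$ of $1/y$ in $T$ satisfies $x\psi'+n\psi=0$. After subtracting a multiple of $H$ from $T$, which is a change of basis, we may assume that $T=u/x^j$ with $u$ holomorphic and $u(0,y)\not\equiv0$. We have $j\ge1$, because $Z(T)$ is a unit. The equation for $T$ becomes
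$$
Z(u)-jxu=x^j/f .
$$
Setting $x=0$ shows that $u(0,y)$ is a constant $u_0\ne0$. Comparing linear terms then gives $j=1$. The new coordinate $\tilde x=u_0/T$ satisfies $\tilde x\equiv x \bmod x^2$. Hence $H+\tilde x^{-n-1}=\tilde x^{-n}\tilde y^{-1}$, where $\tilde y$ is $y$ times a unit. After exchanging the two coordinates and the two basis vectors, this is (M1) of type III with $\ell=n+1$, $p=1$, $P=-1$ and $\lambda=\mu=0$.

{\it Row 3: the form $\alpha$.} Now $\alpha=dT+\rho\,dy/y$, and loops on $\{y=x^2\}$ give $\rho=0$. As before, $T$ is not holomorphic. Write $T=u/y^j$ with $j\in\{1,2\}$ and $u(x,0)\not\equiv0$. Then $Z(u)+2jxu=y^j/f$, and setting $y=0$ gives $u(x,0)=cx^j$. Adding a multiple of $H$ to $T$, we may assume that $j=1$. After rescaling $T$ and adding a constant, $T=x/y+h$ with $h\in\m$. Then
$$
\tilde y=\frac1{H+T^2}=\frac{y}{1+2xh+yh^2},\qquad \tilde x=T\tilde y
$$
are coordinates. In them, $T=\tilde x/\tilde y$ and $H=1/\tilde y-\tilde x^2/\tilde y^2$. This is (M2).
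\end{proof}

It remains to treat $y^b\px$, $y^bx^2\px$ and row 7. For an admissible pair $(v,t)$ and $\ell\ge1$, consider the monomial chart $(v,w)$ with $w=t/v^\ell$. In types I, II and III respectively,
\begin{equation}\label{three}
\pw=y^\ell\px,\qquad \pw=\pm x^{\ell n-n'}y^{\ell m-m'}(mx\px-ny\py),\qquad \pw=-y^{\ell-1}x^2\px .
\end{equation}
Up to sign, these are all the remaining fields. Indeed, in row 7 let $\ell\ge1$ be the least integer such that $(a-\ell n,b-\ell m)$ has a negative entry. The other entry is not positive, since otherwise $|am-bn|\ge m+n$. So $(n',m')=(\ell n-a,\ell m-b)$ defines an admissible pair. The following theorem is proved in Section~\ref{monomial}.

\begin{teo}\label{remaining}
The vector fields \eqref{three} are semicomplete. Up to conjugacy, the pairs $(\pw,Y)$ that span a degenerate rank~$2$ system are exactly the pairs {\rm(M1)}. Assertions {\rm(b)} and {\rm(c)} of the Main Theorem hold for them.
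\end{teo}

\begin{proof}[Proof of the Main Theorem]
For degenerate $\g$, the normal forms follow from Table~\ref{tab}, Propositions~\ref{excluded} and~\ref{dicritical}, Lemma~\ref{unit} and Theorem~\ref{remaining}.

Suppose that some $Z\in\g$ has a non-zero eigenvalue. Its formal semisimple part $Z_s$ is formally linearizable. It commutes with $\g$, because on each jet space it is a polynomial in $Z$. Write $Z_s=f_1X+f_2Y$, with $f_1,f_2$ quotients of formal series. Both $X$ and $Y$ kill $f_1$ and $f_2$, so these are constants and $Z_s\in\g$.

If the eigenvalues of $Z$ are independent over $\mathbb{Q}$, the formal centralizer of $Z_s$ consists of the diagonal fields. Then $\Gamma$ spans $\g$, and Lemma~\ref{kernel} gives (M3). Otherwise, let $X$ be a multiple of $Z_s$ with coprime integer eigenvalues. Then $2\pi iX\in\Gamma$, so $X$ is analytically linearizable by Lemma~\ref{kernel}. Up to sign and the order of the coordinates, there are two cases.

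In the first case, $X=nx\px+my\py$ with $n\ge m\ge1$. If $m\ge2$, its centralizer is diagonal and we have (M3). If $m=1$, then $Y=(c_1x+c_2y^n)\px$ modulo $X$, after triangularizing $Y$ when $n=1$. For $c_1=0$ this is (M4). For $c_1\ne0$, the coordinate $c_1x+c_2y^n$ gives (M3).

In the second case, $X=mx\px-ny\py$ with $m\ge1$ and $n\ge0$. With $v,w$ as in (M5), we have $X=w\pw$ and $Y=A(v)X+B(v)\pv$, where $A,B$ are holomorphic, $B\not\equiv0$ and $B(0)=0$. We may assume $A(0)=0$. If $B'(0)\ne0$, some element of $\g$ has eigenvalues independent over $\mathbb{Q}$, a case already treated. So let $B$ have order $p+1\ge2$. By (C1) and (C2), we may assume that $\beta=dv/B$ is as in (M5). In $\alpha=dw/w-(A/B)\,dv$, the pole of $A/B$ has order at most $p$. Absorbing its holomorphic part into $w$ by (C1), we obtain (M5). Conversely, the forms (M5) give holomorphic $A,B$ with $A(0)=B(0)=B'(0)=0$, and the linear field $X$ is semicomplete.

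The systems (M2), (M3) and (M4) are univalent, because the maps
$$
(x/y,\ 1/y-x^2/y^2),\qquad (x,y),\qquad (y,\ x/y^n)
$$
are injective on $U^*$. In particular their elements are semicomplete.

Finally consider (M5). Here $Y$ has zero linear part, so $\Gamma=2\pi i\Z X$ by Lemma~\ref{kernel}. A small loop along which $w$ is constant and $v$ turns once has period $2\pi i(\mu X+\lambda Y)$. If $\g$ is univalent, Lemma~\ref{embedding} gives $\lambda=0$ and $\mu\in\Z$. Lemma~\ref{invariants} then shows that $v$ is a meromorphic function of $v^p$, so $p=1$. Conversely, under these conditions $F=(wv^\mu,1/v)$ is injective.
\end{proof}

\section{Vector fields with a monomial first integral}\label{monomial}

Fix an admissible pair $(v,t)$ and $\ell\ge1$, and put $w=t/v^\ell$. Theorem~\ref{remaining} is the union of the four lemmas of this section. We use the following facts, which are read off from the definitions and from \eqref{three}.
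\begin{itemize}
\item The field $v^{-j}\pw$ is holomorphic and vanishes at the origin if and only if $j\le\ell-1$. Its linear part is then $0$ or $y\px$.
\item In types I and II, $t\in\m$. In types II and III, $v/t\in\m$.
\item The map $(v,w)$ is injective on $\{y\ne0\}$ in type I, and on $\{xy\ne0\}$ in the other types.
\end{itemize}
We write $\Psi(v)=v^{-\ell}P(1/v)$, so that $\alpha=d(w+\Psi(v))+\mu\,dv/v$ in (M1).

\begin{lema}\label{normalform}
The field $X=\pw$ is semicomplete. The pairs $(X,Y)$ spanning a degenerate rank~$2$ system are, up to conjugacy, those of {\rm(M1)}.
\end{lema}

\begin{proof}
Outside an invariant curve, the endpoints of a path of time zero have the same $v$ and the same $w$. They coincide, so $X$ is semicomplete.

If $Y$ commutes with $X$, the Laurent series $Y(v)$ and $Y(w)$ are killed by $\pw$. So they involve only powers of $v$, and
$$
Y=A(v)\pw+B(v)\pv,\qquad \alpha=dw-\frac AB\,dv,\qquad \beta=\frac{dv}{B}.
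$$
If $Y$ is holomorphic and vanishes at the origin, the same is true of $B=Y(v)$, hence of $B\pv$ and of $A\pw$. It follows that $X,Y$ span a degenerate system if and only if
\begin{equation}\label{orders}
{\rm ord}\,A\ge1-\ell\qquad\text{and}\qquad {\rm ord}\,B=p+1\ \text{ for some }p\ge1 .
\end{equation}
By (C1) and (C2), we can normalize $\beta$ while keeping $w$. The pole of $A/B$ has order at most $\ell+p$. Hence
$$
\alpha=d\big(w+v^{1-\ell}\psi(v)+\Psi(v)\big)+\mu\,dv/v,
$$
with $\psi$ holomorphic and $\deg P<p$. We can take $w+v^{1-\ell}\psi$ as the new $w$ while keeping $v$. In type I, replace $x$ by $x+y\psi(y)$. In the other types, $w+v^{1-\ell}\psi=w(1+\psi v/t)$ and (C1) applies. Conversely, the forms (M1) satisfy \eqref{orders}.
\end{proof}

\begin{lema}\label{univalence}
The univalent systems {\rm(M1)} are those listed in {\rm(c)}.
\end{lema}

\begin{proof}
Here $\Gamma=0$, so Lemma~\ref{embedding} shows that $\lambda=\mu=0$ is necessary. Assume this. Univalence then means that $F=(w+\Psi(v),v^{-p})$ is injective on some $U^*$. Two points $q_1,q_2$ have the same image if and only if
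$$
v_2=\zeta v_1,\qquad \zeta^p=1,\qquad w_2-w_1=\Psi(v_1)-\Psi(\zeta v_1).
$$
They are distinct exactly when $\zeta\ne1$. In particular, $F$ is injective if $p=1$.

In type III, $x=v^{1-\ell}/w$. If $p\ge2$, fix $\zeta\ne1$ and a small $v_1$, and take $w_1$ very large. Both points are then as close to the origin as we wish, so $F$ is not injective.

In types I and II, the last equation reads
$$
\zeta^{-\ell}t_2-t_1=Q_\zeta(1/v_1),\qquad Q_\zeta(z)=P(z)-\zeta^{-\ell}P(z/\zeta).
$$
The left side tends to zero as the points tend to the origin. If $Q_\zeta\ne0$, the right side stays away from zero, so there are no small solutions. If $Q_\zeta=0$, the diagonal linear map given by $(v,w)\mapsto(\zeta v,w)$ preserves $F$. Thus $F$ is injective near the origin if and only if $Q_\zeta\ne0$ for every $p$-th root of unity $\zeta\ne1$. This is the condition on the greatest common divisor.
\end{proof}

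\begin{lema}\label{second}
In {\rm(M1)}, $Y$ is semicomplete if and only if $(p,\lambda,\mu)=(1,0,0)$, or the type is {\rm I} or {\rm II} and $P\ne0$.
\end{lema}

\begin{proof}
If $(p,\lambda,\mu)=(1,0,0)$, the system is univalent and $Y$ is semicomplete.

Suppose that the type is I or II and that $P\ne0$. Put $k=\ell+\deg P$. Since $t\in\m$, the function $w+\Psi(v)$ is $v^{-k}$ times a unit. By (C2), there is a unit $e$ such that $\alpha$ is a form in the single variable $\tilde v=ev$. So $Y(\tilde v)=0$. By (C1), there are coordinates in which the monomial chart is $(\tilde v,w)$. In this chart $Y=A(v)\pw$, and
$$
A=-B\,(\Psi'+\mu/v)
$$
is $\tilde v^{p-k}$ times a unit. Hence $Y=f\partial_{\tilde w}$ in the chart $(\tilde v,\tilde w)$, where $f$ is a unit and $\tilde w=w\tilde v^{k-p}$. This chart is of the kind considered in this section, with $\ell$ replaced by $p-\deg P\ge1$. Along its loops $c_q$ the function $\tilde v$ is constant. So $v$ has winding number zero, and $\int_{c_q}\beta=0$. By Lemmas~\ref{unit} and~\ref{normalform}, $Y$ is semicomplete.

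In the remaining cases, $(p,\lambda,\mu)\ne(1,0,0)$, and either $P=0$ or the type is III. For small $v_0\ne0$, the equation $e^{-p\theta}-1+\lambda v_0^p\theta=0$ has a solution $\theta$ close to $2\pi i/p$. For $0\le s\le1$, put
$$
v(s)=v_0e^{s\theta},\qquad w(s)=w_0+\Psi(v_0)-\Psi(v(s))-\mu s\theta .
$$
The form $\alpha$ vanishes along this path, and $\int\beta=0$. So it is a path of time zero in a leaf of $Y$. It is not closed: if $p\ge2$ or $\lambda\ne0$, then $v(1)\ne v_0$, and otherwise $w(1)-w_0=-2\pi i\mu\ne0$.

We must check that the path can be placed in any neighborhood of the origin. In type I take $w_0=0$; then $x(s)=-\mu s\theta\,v(s)^\ell$. In type II let the initial point tend to the origin. Then $w_0\to\infty$, so $|v(s)/v_0|$ and $|w(s)/w_0|$ tend uniformly to $1$. This suffices because $x,y$ are monomials in $v,w$. In type III fix a small $v_0$ and take $w_0$ large; then $x=v^{1-\ell}/w$ is small along the path. Thus $Y$ is not semicomplete.
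\end{proof}

\begin{obs}\label{pencil}
Lemma~\ref{second} decides the semicompleteness of every element of $\g$. Replacing $Y$ by $Y+cX$ replaces $\alpha$ by $\alpha-c\beta$, so $\mu$ becomes $\mu-c\lambda$. If $p\ge\ell$, then $P$ becomes $P-cz^{p-\ell}$. If $p<\ell$, the term $cv^{-p}$ is absorbed into $w$ as in Lemma~\ref{normalform}, and $P$ is unchanged. This gives the list at the beginning of Remark~\ref{compare}.
\end{obs}

\begin{lema}
Two ordered pairs of the form {\rm(M1)} are conjugate if and only if their data are related as in {\rm(b)}.
\end{lema}

\begin{proof}
The linear map given by $(v,w)\mapsto(\zeta v,w)$ proves sufficiency. Let $\phi$ conjugate $(X_1,Y_1)$ to $(X_2,Y_2)$. The ring of holomorphic first integrals of $X_i$ is $\C\{v_i\}$. So $v_2\circ\phi=h(v_1)$ for a germ of biholomorphism $h$. By \eqref{three}, the divisor of $v$ and the divisor of zeros of $X$ determine the type, $\ell$ and the exponents, up to exchanging $x,y$. We may therefore assume that both pairs have the same $v,t,\ell$.

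From $h^*\beta_2=\beta_1$ we get $p_1=p_2=p$, $\lambda_1=\lambda_2=\lambda$, and $h'(0)=\zeta$ with $\zeta^p=1$. Moreover $h^{-p}-v^{-p}+\lambda\log(h/v)$ is constant. Composing $\phi$ with the flow of $Y_1$ adds an arbitrary number to this constant, so we can make it equal to $\lambda\log\zeta$. The uniqueness in the implicit function theorem then gives $h(v)=\zeta v$.

Now $\phi^*\alpha_2=\alpha_1$ gives $\mu_1=\mu_2$ and, for some constant $c$,
$$
P_1(1/v)-\zeta^{-\ell}P_2\big(1/(\zeta v)\big)=\zeta^{-\ell}\,t\circ\phi-t+cv^\ell .
$$
In types I and II the right side belongs to $\m$. In type III it vanishes at generic points of $\{y=0\}$, since $\phi$ preserves each axis. The left side is a polynomial in $1/v$, so in both cases it is zero. Therefore $P_2(z)=\zeta^\ell P_1(\zeta z)$. This completes the proof of Theorem~\ref{remaining}.
\end{proof}

\end{document}
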